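# Degrees, height and diameter of the random nearest neighbour tree up to bounded error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the limiting degree tail of the online nearest neighbour tree in dimension $d$ has exact order $z_d^{-k}$, where $z_1=1+\sqrt2$ and $z_d\to2$ as $d\to\infty$. This proves two conjectures of Jordan and Wade. On $n$ vertices, the maximum degree is $\log n/\log z_d+O(1)$, the height is $e\log n-\frac32\log\log n+O(1)$, and the diameter is $2e\log n-3\log\log n+O(1)$. All three random errors have exponential tails.

## 1. Introduction

Insert $n$ independent uniform points, one at a time, into the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Join each point after the first to its nearest predecessor, and call the resulting tree $G_n$. It is rooted at the first point. Write $\Delta(G_n)$ for its maximum degree, $h(G_n)$ for its height, and $M_n(k)$ for the number of vertices of degree at least $k$.

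### Previous results

**Degrees.** Berger, Bollobás, Borgs, Chayes and Riordan [4] proved exponential bounds on the degree tail in the plane. Jordan and Wade [9, Theorem 2.1] identified, in every dimension, the limiting proportion $\rho_k$ of vertices of degree at least $k$. Its definition is recalled in Section 2. They proved
$$\tfrac12\log\Bigl(1+\frac1{4^d-1}\Bigr)\le\liminf_{k\to\infty}\frac{-\log\rho_k}{k}\le\limsup_{k\to\infty}\frac{-\log\rho_k}{k}\le1 .$$
They conjectured that the limit $\mu(d)$ exists and that $\mu(d)\to\log2$. They also record an earlier conjecture that $\mu(d)=1$.

Lichev and Mitsche [12] proved that, with high probability, $ne^{-C_2k}\le M_n(k)\le ne^{-C_1k}$ and $M_n(k)\sim\mathbb EM_n(k)$ for $k$ up to a small multiple of $\log n$. They also proved that $\Delta(G_n)=\Theta(\log n)$. For a different, two-sided model on the line, Huang [8] recently found the leading constant of the maximum degree.

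**Distances.** Lichev and Mitsche [12] proved that, with high probability, $h(G_n)=(e+o(1))\log n$ and $\operatorname{diam}(G_n)=(2e+o(1))\log n$. Second-order terms are known for non-spatial recursive trees [1, 13].

To my knowledge, these are the best previous results on these quantities.

### New results

**Theorem 1.** For every $d\ge1$ there are $z_d\ge 3/2$ and $c,C>0$ such that
$$c\,z_d^{-k}\le\rho_k\le C\,z_d^{-k}\qquad(k\ge1).$$
Moreover, $z_1=1+\sqrt2$ and $\lim_{d\to\infty}z_d=2$.

Thus both conjectures of Jordan and Wade hold, with $\mu(d)=\log z_d$, while $\mu(d)=1$ fails for $d=1$ and for all large $d$. The value $\mu(1)=0.881\ldots$ corrects the numerical estimate $0.79$ in [9].

**Theorem 2.** Let $z=z_d$. There is $C=C(d)$ such that, for all $n\ge2$, $x\ge0$ and $0<\varepsilon<1$,
$$\mathbb P\bigl(|M_n(k)-n\rho_k|\le\varepsilon n\rho_k\text{ for all }1\le k\le\log_zn-x\bigr)\ge1-C\varepsilon^{-2}z^{-x/4},$$
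$$\mathbb P\bigl(|\Delta(G_n)-\log_zn|\ge x\bigr)\le Cz^{-x/4}.$$

The result on distances holds more generally. Let $X_1,\dots,X_n$ be i.i.d. with law $\mathsf m$ on a separable metric space. Insert them in an independent uniform order, and break ties in distance by index. Call $\mathsf m$ *locally regular* if there are an open set $O$ with $\mathsf m(O)>0$ and positive constants $\delta,r_0,c_0,C_0$ such that
$$c_0r^\delta\le\mathsf m(B(x,r))\le C_0r^\delta\qquad(x\in O\cap\operatorname{supp}\mathsf m,\ 0<r\le r_0).$$
Examples are the uniform law on a torus or sphere, and any density on $\mathbb R^d$ that is continuous and positive at some point.

**Theorem 3.** Let $\mathsf m$ be locally regular and put $b_n=e\log n-\frac32\log\log n$. There are $c,C>0$ such that, for all $n\ge3$ and $x\ge0$,
$$\mathbb P(|h(G_n)-b_n|\ge x)+\mathbb P(|\operatorname{diam}(G_n)-2b_n|\ge x)\le Ce^{-cx}.$$

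In particular, on the torus the means of the maximum degree, height and diameter are determined up to $O(1)$, and their variances are bounded. We do not obtain a closed form for $z_d$ when $d\ge2$, or limit laws for the bounded errors.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on $d$, or in Section 5 only on the metric measure space. The symbol $\asymp$ means equality up to such constants. We use the multivariate Mecke formula [11, Chapter 4].

## 2. The degree tail

### 2.1 The cell process

For $x\in\mathbb R^d$, let $B_x$ be the open ball with centre $x$ and radius $|x|$, and let $v(x)=|B_x|$ be its volume. The map $v$ sends Lebesgue measure on $\mathbb R^d$ to Lebesgue measure on $(0,\infty)$. Put
$$K_u=\{x:v(x)\le u\},\qquad H_y=\{x:|x|\le|x-y|\}=\{x:y\notin B_x\}.$$
A *cell* is a compact convex set $V$ with $0$ in its interior. Let $v^-(V)$ be the largest $u$ with $K_u\subseteq V$, and $v^+(V)$ the smallest $u$ with $V\subseteq K_u$.

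Let $\Pi$ be a unit Poisson process on $\mathbb R^d\times(0,\infty)$. The *cell process started from $V$* is
$$V_t=V\cap\bigcap_{(y,s)\in\Pi,\ s\le t}H_y .$$
A point $(y,s)\in\Pi$ is a *hit* if $y\in V_{s-}$. Hits represent children of a vertex at the origin. Let $\tau_k(V)$ be the time of the $k$th hit, with $\tau_0=0$. Only points falling in $2V_{s-}$ can change the cell, and each of these is a hit with probability $2^{-d}$. Hence $\tau_k<\infty$ almost surely.

We use the strong Markov property and two further facts.

* *Monotonicity.* A hit remains a hit if we enlarge $V$ or delete other points of $\Pi$.
* *Scaling.* Multiplying volumes by $a$ and times by $1/a$ preserves the law of $\Pi$. In particular, $\tau_k(K_a)$ has the law of $\tau_k(K_1)/a$.

The *free process* is started from $V=\mathbb R^d$. In it, let $\sigma_k$ be the time of the $k$th hit after time $1$, with $\sigma_0=1$. As defined in [9], $\rho_{k+1}$ is the probability of at least $k$ hits of the free process in $(U,1]$, where $U$ is an independent uniform variable on $(0,1)$. By scaling,
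$$\rho_{k+1}=\mathbb P(\sigma_k\le1/U)=\mathbb E[1/\sigma_k]=:p_k .$$

Part (b) of the next lemma is a form of the cubic net argument of [12].

**Lemma 4.** (a) Take a Poisson process of intensity $s$ in $\mathbb R^d$ or $\mathbb T^d$. The Voronoi cell of $x$ with respect to the points in $B(x,2r)$ lies in $B(x,r)$ with probability at least $1-Ce^{-csr^d}$.

(b) For $a>0$ and $u\ge1$, at most $C(1+\log u)$ hits lie in $K_{au}\setminus K_a$. On the torus, a vertex has at most $C$ children at distance greater than $1/4$.

*Proof.* (a) Suppose the cell contains a point at distance greater than $r$ from $x$. By the triangle inequality along a shortest path, it contains a point $y$ at distance exactly $r$. The open ball $B(y,r)$ is then empty. So one of the open balls of radius $r/2$ centred on a fixed $r/2$-net of the sphere of radius $r$ about $x$ is empty. The net can be chosen with at most $C$ points, and each ball has volume at least $cr^d$.

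(b) If $y$ is an earlier hit and $y'$ a later one, then $|y-y'|\ge|y'|$. So the hits in a shell $r<|y|\le2r$ are $r$-separated, and there are at most $C$ of them. The same packing argument applies on the torus. ∎

Define $q_l=\mathbb E[1/(1+\tau_l(K_1))]$ and, for the free process,
$$a_k=\mathbb E\min\{\sigma_k^{-1},v^-(V_{\sigma_k})\},\qquad A_k=\mathbb E\max\{\sigma_k^{-1},v^+(V_{\sigma_k})\}.$$
For $t,u>0$ and $\tau\ge0$ we have
$$\frac{\min(1/t,u)}{1+\tau}\le\frac1{t+\tau/u}\le\frac{\max(1/t,u)}{1+\tau}.$$
Apply the Markov property at $\sigma_k$, and compare the cell with its inner and outer balls. This gives
$$a_kq_l\le p_{k+l}\le A_kq_l. \tag{1}$$
The next two lemmas show that $a_k$ and $A_k$ both have order $p_k$.

### 2.2 The inner ball

**Lemma 5.** There is $\eta\in(0,1)$ with $p_{k+1}\ge\eta p_k$ for all $k\ge0$. Also $a_k\ge cp_k$.

*Proof.* Let $k\ge1$ and $0<\varepsilon<1$. If $v^-(V_{\sigma_k})<\varepsilon/\sigma_k$, then some $(y,s)\in\Pi$ has $s\le\sigma_k$ and $v(y)\le2^d\varepsilon/\sigma_k$.

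Let $\sigma_k'$ be the value of $\sigma_k$ after a point $(y,s)$ is added to $\Pi$. By monotonicity, $\sigma'_k\ge\sigma_{k-1}$. The Mecke formula gives
$$\begin{aligned}\mathbb E\bigl[\sigma_k^{-1};\,v^-(V_{\sigma_k})<\varepsilon/\sigma_k\bigr]&\le\mathbb E\iint\frac{\mathbf 1\{s\le\sigma_k',\ v(y)\le2^d\varepsilon/\sigma'_k\}}{\sigma_k'}\,dy\,ds\\&\le\mathbb E\int_0^\infty\frac{2^d\varepsilon\,ds}{\max(s,\sigma_{k-1})^2}=2^{d+1}\varepsilon\,p_{k-1}.\end{aligned} \tag{2}$$

Put $f(\varepsilon)=\mathbb E[1/(1+\tau_1(K_\varepsilon))]$. Considering the first point to fall in $2K_\varepsilon$ shows that
$$f(\varepsilon)\ge\int_0^\infty\frac{\varepsilon e^{-2^d\varepsilon t}}{1+t}\,dt.$$
Hence $f(\varepsilon)/\varepsilon\to\infty$ as $\varepsilon\to0$. By (2), the Markov property and scaling,
$$p_{k+1}\ge f(\varepsilon)\,(p_k-2^{d+1}\varepsilon p_{k-1}).$$

Set $\eta=2^{d+2}\varepsilon$, and choose $\varepsilon$ so small that $\eta\le p_1/p_0$ and $f(\varepsilon)\ge2\eta$. If $p_k\ge\eta p_{k-1}$, then the last bracket is at least $p_k/2$, so $p_{k+1}\ge\eta p_k$. Induction proves the first claim. Now (2) gives $a_k\ge\varepsilon p_k/2$ for $k\ge1$, and clearly $a_0>0$. ∎

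### 2.3 The outer ball

**Lemma 6.** $A_k\le Cp_k$ for all $k\ge0$.

*Proof.* Put $b=2/\eta$. Let $D_i$ be the number of hits in $(1,2^i]$, and set
$$J_i=D_{i+1}-D_i,\qquad R_i=\max\{1,2^iv^+(V_{2^i})\}.$$
Let $\mathcal F_i$ be generated by $\Pi$ up to time $2^i$.

By Lemma 4(b), $J_i\le C(1+\log R_i)+P_i$, where $P_i$ is the Poisson$(1)$ number of points in $K_{2^{-i}}\times(2^i,2^{i+1}]$. Also $R_{i+1}\le R'_{i+1}$, where $R'_{i+1}$ is computed using only the points with times in $(2^i,2^{i+1}]$. The pair $(P_i,R'_{i+1})$ is independent of $\mathcal F_i$. By Lemma 4(a), each moment of $R_i$ and of $R'_{i+1}$ is bounded uniformly in $i$. So there is $\beta\ge1$ such that, for every $p\ge0$,
$$\mathbb E[b^{J_i}R_{i+1}^p\mid\mathcal F_i]\le C_pR_i^\beta. \tag{3}$$
Note that $\beta$ does not depend on $p$.

Fix $k$ and define
$$w_i=b^{-(k-D_i)_+},\qquad\Psi(p)=\sum_{i\ge0}2^{-i}\,\mathbb E[w_iR_i^p]<\infty.$$
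We have $w_i\le\sum_{j=0}^kb^{-j}\mathbf 1\{D_i\ge k-j\}$ and $\sum_i2^{-i}\mathbf 1\{D_i\ge l\}\le2/\sigma_l$. So Lemma 5 gives
$$\Psi(0)\le2\sum_{j=0}^kb^{-j}p_{k-j}\le4p_k .$$

Since $w_{i+1}\le w_ib^{J_i}$ and $w_0$ is deterministic, (3) and Cauchy–Schwarz give
$$\Psi(2\beta)\le Cw_0+C\Psi(\beta)\le C\Psi(\beta)\le C\sqrt{\Psi(0)\Psi(2\beta)}.$$
Therefore $\Psi(2\beta)\le Cp_k$.

Let $k\ge1$. On the event $2^i<\sigma_k\le2^{i+1}$ we have $w_{i+1}=1$, and the maximum defining $A_k$ is at most $2^{-i}R_i$. Thus
$$A_k\le\sum_i2^{-i}\,\mathbb E[R_iw_ib^{J_i}]\le C\Psi(\beta+1)\le Cp_k.$$
Finally, $A_0=\mathbb ER_0<\infty$. ∎

### 2.4 Existence of $z_d$

By (1) and the two lemmas, $p_{k+l}\asymp p_kq_l$. Taking $k=0$ gives $p_l\asymp q_l$, and so
$$cp_kp_l\le p_{k+l}\le Cp_kp_l.$$
Thus $\log(Cp_k)$ is subadditive and $\log(cp_k)$ is superadditive. By Fekete's lemma, $z_d=\lim p_k^{-1/k}\in[1,1/\eta]$ exists and $cp_k\le z_d^{-k}\le Cp_k$. Consequently,
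$$p_k\asymp q_k\asymp\mathbb E\,\varphi(V_{\sigma_k})\asymp z_d^{-k}\quad\text{for every measurable $\varphi$ with }v^-\le\varphi\le v^+. \tag{4}$$

## 3. The values of $z_d$

For a cell process started from a cell, let $D(t)$ count the hits up to time $t$. The drift of $z^{D(t)}\varphi(V_t)$ is $z^{D(t)}\mathcal L_z\varphi(V_t)$, where
$$\mathcal L_z\varphi(V)=\int\bigl(z^{\mathbf 1\{y\in V\}}\varphi(V\cap H_y)-\varphi(V)\bigr)\,dy .$$
Take $\varphi$ as in (4). Given the initial cell, the jump rates are bounded, and $z^{D(t)}\varphi(V_t)$ is bounded up to time $\tau_k$. So optional stopping and (4) show that $\mathcal L_z\varphi\equiv0$ implies $z_d=z$, and that $\mathcal L_z\varphi\le0$ implies $z_d\ge z$.

### 3.1 Dimension one

Take $\varphi([-a,b])=2\sqrt{ab}$. A point $y\in(0,2b)$ replaces $b$ by $y/2$, and is a hit when $y\le b$. The positive half-line therefore contributes
$$2\sqrt a\,\Bigl(z\int_0^b\!\sqrt{y/2}\,dy+\int_b^{2b}\!\sqrt{y/2}\,dy-2b^{3/2}\Bigr)=\tfrac23\sqrt a\,b^{3/2}\bigl(\sqrt2(z-1)-2\bigr)$$
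to $\mathcal L_z\varphi$. This vanishes at $z=1+\sqrt2$, and so does the symmetric contribution of the negative half-line. Hence $z_1=1+\sqrt2$.

### 3.2 The bound $z_d\ge3/2$

Take $\varphi(V)=|V|$. We have
$$\int|V\setminus H_y|\,dy=\int_Vv(x)\,dx\ge|V|^2/2.$$
So $\mathcal L_z\varphi(V)\le(z-1)|V|^2-|V|^2/2$, which is zero at $z=3/2$.

### 3.3 The bound $\liminf z_d\ge2$

Let $m_k=\sup_{|V|=1}\mathbb E|V_{\tau_k}|$. Scaling and the Markov property give $\mathbb E|V_{\sigma_{jk}}|\le m_k^j\,\mathbb E|V_{\sigma_0}|$. Letting $j\to\infty$ and using (4), we get $z_d^{-k}\le m_k$.

Start the process from a cell $V$ of volume $1$. Then
$$\mathbb E|V_t|=\int_Ve^{-tv(x)}dx\le g(t):=\min(1,1/t).$$
For $x,y\in V$ with $|y|\le|x|$, the covariance of the events $x\in V_t$ and $y\in V_t$ is at most $e^{-tv(x)}\min(1,t|B_x\cap B_y|)$.

If $|x-y|\ge|x|/2$, the parallelogram law places $B_x\cap B_y$ in the ball of radius $\sqrt{15/16}\,|x|$ about $(x+y)/2$. For a given $x$, the remaining $y$ have measure at most $2^{-d}v(x)$. Integrating over the two cases gives
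$$\operatorname{Var}|V_t|\le(15/16)^{d/2}+2^{1-d}t^{-2}.$$
Hence $\mathbb E(|V_t|-g(t))_+$, which is at most $1$, tends to $0$ as $d\to\infty$, uniformly in $V$.

Fix $k$ and put $F(t)=\mathbb E\,2^{\min(D(t),k)}$. Hits occur at rate $|V_t|$, so
$$F(t)\le1+\int_0^tg(s)F(s)\,ds+2^k\int_0^t\mathbb E(|V_s|-g(s))_+\,ds.$$
For fixed $t\ge1$, Gronwall's inequality gives $F(t)\le et+o(1)$. Thus $\mathbb P(\tau_k\le t)\le et2^{-k}+o(1)$. Since $|V_t|$ is nonincreasing,
$$\mathbb E|V_{\tau_k}|\le\mathbb P(\tau_k\le1)+\sum_{i=0}^{k-1}\mathbb E\bigl[|V_{2^i}|;\tau_k\le2^{i+1}\bigr]+\mathbb E|V_{2^k}|\le(e+2ek+1)2^{-k}+o(1),$$
uniformly in $V$. Therefore $\liminf_dz_d\ge2(e+2ek+1)^{-1/k}$. Now let $k\to\infty$.

### 3.4 The bound $\limsup z_d\le2$

Let $D^*(t)$ count the hits of the free process in $(1,t]$. The measure $\nu=e^{-sv(x)}dx\,ds$ on $\mathbb R^d\times(1,t]$ has mass $\log t$. Say that $(x,s)$ and $(x',s')$, with $s<s'$, *conflict* if $x\in B_{x'}$.

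Let $I_k$ be the $\nu^{\otimes k}$-measure of the conflict-free $k$-tuples. If such a tuple is added to $\Pi$, all its points are hits with probability
$$\exp\Bigl(-\Bigl|\bigcup_iB_{x_i}\times(0,s_i)\Bigr|\Bigr)\ge\prod_ie^{-s_iv(x_i)}.$$
By the Mecke formula, for $\lambda>0$,
$$\mathbb E(1+\lambda)^{D^*(t)}\ge Q(\lambda):=\sum_{k\ge0}\lambda^kI_k/k!.$$

Let $\Gamma$ be the $\nu^{\otimes2}$-measure of the conflicting pairs. Let $W=|e_1+\xi|^d$, where $e_1$ is a unit vector and $\xi$ is uniform in the unit ball. Then
$$\Gamma\le2\int_1^t\!\int_0^{s'}\!\int_0^\infty u\,\mathbb Ee^{-u(s'+sW)}\,du\,ds\,ds'=2\delta_d\log t,\qquad\delta_d:=\mathbb E\frac1{1+W}.$$
As $d\to\infty$, $|e_1+\xi|\to\sqrt2$ in probability, so $\delta_d\to0$.

A union bound over the possible conflicts of the last point gives $I_{k+1}\ge I_k\log t-k\Gamma I_{k-1}$. Thus $Q'\ge(\log t-\lambda\Gamma)Q$, and $Q(\lambda)\ge t^{\lambda-\delta_d\lambda^2}$. For fixed $\lambda>1$ and large $d$, it follows that
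$$\sum_k(1+\lambda)^k(p_k-p_{k+1})=\int_1^\infty t^{-2}\,\mathbb E(1+\lambda)^{D^*(t)}dt=\infty.$$
By (4), $z_d\le1+\lambda$. This completes the proof of Theorem 1. ∎

## 4. Degrees in the finite tree

Let $\Pi$ now be a unit Poisson process on $\mathbb T^d\times(0,\infty)$, and build the tree in time order. Let $Z_k(t)$ be the number of vertices with at least $k$ children at time $t$.

**Lemma 7.** Put $m=tp_k$. Then $\mathbb EZ_k(t)\le Cm$. If $m\ge1$, then $\mathbb E(Z_k(t)-m)^2\le Cm^{7/4}$.

*Proof.* For $u=(x,s)$ with $s<t$, let $I_u(\omega)$ indicate that $u$ has at least $k$ children by time $t$ in the tree on $\omega\cup\{u\}$. Put $\pi(s)=\mathbb EI_u(\Pi)$, so that $\mathbb EZ_k(t)=\int_0^t\pi(s)\,ds$.

*First moment.* Lift the points in the open ball $B(x,1/2)$ to $\mathbb R^d$, with $x$ at the origin, and complete them to a Poisson process there. Within distance $1/4$, the children of $u$ are exactly the hits of the free process after time $s$.

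By Lemma 4(b), $\pi(s)\le\mathbb P(s\sigma_{k'}\le t)$, where $k'=(k-C)_+$ for an integer constant $C$. By Lemma 4(a), $|\pi(s)-\mathbb P(s\sigma_k\le t)|\le Ce^{-cs}$. Integrating over $s$ and using (4) gives
$$\mathbb EZ_k(t)\le Cm,\qquad\mathbb EZ_k(t)=m+O(1).$$

*Variance.* Write $w=(x,s)$ and $u=(x',s')$. By the Mecke formula,
$$\operatorname{Var}Z_k(t)=\mathbb EZ_k(t)+2\iint_{s<s'<t}\Bigl(\mathbb E\bigl[I_w(\Pi\cup\{u\})I_u(\Pi\cup\{w\})\bigr]-\pi(s)\pi(s')\Bigr)dw\,du. \tag{5}$$
Set
$$r=\operatorname{dist}(x,x'),\qquad y=s'r^d,\qquad r'=ry^{-3/(4d)},\qquad s''=s'y^{-1/2}.$$
Choose $y_0$ so that $r'\le r/8$ and $s''\le s'/2$ whenever $y\ge y_0$. For such $y$, put $B'=B(x',2r')$ and $U=B'\times(s'',t]$, and define two events.

* $E_1$: the cell of $x'$ with respect to the points of $\Pi$ in $B'\times(s'',s')$ lies in $B(x',r')$.
* $E_2$: the cell of $x$ with respect to the points of $\Pi$ in $B(x,r/2)\times(0,s'']$ lies in $B(x,r/4)$.

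Let $E=E_1\cap E_2$ if $y\ge y_0$, and $E=\emptyset$ otherwise. Lemma 4(a) gives $\mathbb P(E^c)\le Ce^{-cy^{1/4}}$.

*Contribution of $E$.* On $E_2$, the children of $w$ born after time $s''$ are determined by the points in $B(x,r/2)$, which is disjoint from $B'$. So on $E_2$,
$$I_w(\Pi\cup\{u\})=I_w(\Pi\setminus U)=I_w(\Pi).$$
On $E_1$, all children of $u$ lie in $U$, so $I_u(\Pi\cup\{w\})\le I_u(\Pi\cap U)$.

If $E_1$ holds and $B'\times(0,s'']$ contains no point of $\Pi$, then $I_u(\Pi\cap U)=I_u(\Pi)$. This emptiness is independent of $\Pi\cap U$ and has probability at least $e^{-Cy^{-1/4}}$. Hence
$$\mathbb E[I_u(\Pi\cap U);E_1]\le(1+Cy^{-1/4})\pi(s').$$

The event $E_1$ depends only on $\Pi\cap U$, and $E_2$ only on $\Pi\setminus U$. By independence, the expectation in (5), restricted to $E$, is at most $(1+Cy^{-1/4})\pi(s)\pi(s')$. Since $\pi\le1$, $\int\pi\le Cm$ and $r^{-d/4}$ is integrable, the excess over $\pi(s)\pi(s')$ integrates to at most
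$$Cm\int_0^t\pi(s')\,(s')^{-1/4}ds'\le Cm^{7/4}.$$

*Contribution of $E^c$.* As $w$ is older than $u$, the product in (5) is at most $I_u(\Pi)$. Let $R$ be the outer radius of the cell of $x'$ at time $s'$. Condition on $\Pi$ up to time $s'$, which determines $R$ and $E$.

If $s'R^d\le j$ for an integer $j\ge1$, then the children of $u$ within distance $1/4$ are hits of a cell process started from the ball of radius $(j/s')^{1/d}$. By scaling, the conditional mean of $I_u(\Pi)$ is then at most
$$f_j(s'):=\mathbb P\bigl(s'(1+\tau_{k'}(K_1))\le Cjt\bigr).$$
Here $\int_0^\infty f_j=Cjtq_{k'}\le Cjm$. Lemma 4(a) and Cauchy–Schwarz give
$$\mathbb E[I_u(\Pi);E^c]\le\sum_{j\ge1}f_j(s')\,\mathbb P(s'R^d>j-1,\,E^c)\le Ce^{-cy^{1/4}}\sum_{j\ge1}e^{-cj}f_j(s').$$
Since $\int_0^{s'}\!\int e^{-cy^{1/4}}dx\,ds\le C$, this contributes at most $Cm$ to (5). The lemma follows. ∎

*Proof of Theorem 2.* Realise $G_n$ on the first $n$ points of $\Pi$. It is independent of the $n$th arrival time $t_n$, which has mean and variance $n$. Accounting for the root,
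$$Z_k(t_n)-1\le M_n(k+1)\le Z_k(t_n).$$

For the first assertion we may assume that $x\le\log_zn$ and that $\varepsilon z^x$ exceeds a large constant, since otherwise it is trivial. Put $t^\pm=(1\pm\varepsilon/4)n$. By Chebyshev's inequality, $t^-\le t_n\le t^+$ except with probability $16/(\varepsilon^2n)$. By Lemma 7,
$$\mathbb P\bigl(|Z_k(t^\pm)-t^\pm p_k|>\tfrac\varepsilon4t^\pm p_k\bigr)\le C\varepsilon^{-2}(nz^{-k})^{-1/4}.$$
The sum over $k\le\log_zn-x$ is at most $C\varepsilon^{-2}z^{-x/4}$. As $Z_k(t)$ is nondecreasing in $t$, the first assertion follows. With $\varepsilon=1/2$, it gives the lower tail of $\Delta(G_n)$.

For the upper tail, $\mathbb P(t_n\le2n)\ge1/2$ and independence give
$$\mathbb P(\Delta(G_n)\ge k+1)\le2\,\mathbb EZ_k(2n)\le Cnz^{-k}.\qquad∎$$

## 5. Height and diameter

The notation of this section is independent of Sections 2–4. Since $\operatorname{diam}(G_n)\le2h(G_n)$, it suffices to bound the upper tail of the height and the lower tail of the diameter.

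We use the barrier method for branching processes, due to Bramson [5], with straight and curved barriers as in Roberts [14]. The law of a single ancestral line was used in [12], and the reversed-time viewpoint appears in Aldous [3]. The new ingredient is control of two lines conditionally on their jump times (Lemma 8).

### 5.1 Coalescing particles

Give the sites $X_1,\dots,X_n$ independent exponential lifetimes of mean $1$, and take the insertion order to be the reverse order of death. Start one particle at each site. When a site dies, its particles jump to the nearest living site, which is its parent. When the root dies, all particles move to a cemetery, where they make fictitious jumps together at rate $1$.

Let $N_i(t)$ count the jumps of particle $i$. By lack of memory, $N_i$ is a rate-one Poisson process independent of the positions.

Let $\tau$ be the time at which particles 1 and 2 meet. We can construct these two particles from independent rate-one Poisson clocks $N,N'$, independent of the positions, as follows.

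* The site of particle 1 dies when $N$ rings. The same clock drives the cemetery.
* Before the particles meet, the site of particle 2 dies when $N'$ rings.
* All other living sites, called *free*, die independently at rate $1$.

Then $N_1=N$, $N_2=N'$ on $[0,\tau]$, and $N_2-N_1$ is constant from time $\tau$ on. If $\tau>T$, then no site that either particle has left by time $T$ is a common ancestor. In that case the graph distance between sites 1 and 2 is at least $N_1(T)+N_2(T)$.

Restrict the space to the support of $\mathsf m$. After decreasing $r_0$, fix a ball $O'$ of positive measure such that $B(x,r_0)\subseteq O$ for all $x\in O'$. Let $J_i$ be the total number of rings of $N$ and $N'$ in $(i,i+1]$. Put
$$\alpha=\frac1{2\delta+1},\qquad\Phi_k=\max_{0\le j\le k}e^{-\alpha j}(1+J_{k-j})\ge1.$$

**Lemma 8.** For all integers $k\ge0$,
$$\mathbb P(X_1,X_2\in O',\ \tau\le k+1\mid N,N')\le C\Phi_k^{\delta+1}e^k/n.$$

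*Proof.* Condition on $N$, $N'$ and the positions $X_1,X_2\in O'$. Write $\Phi=\Phi_k$.

Fix a ball $B$ and a time $t$. Let $\zeta_s$ count the free sites in $B$, so that $\zeta_0$ is binomial with parameters $n-2$ and $\mathsf m(B)$. Between rings, $(1-\frac12e^{s-t})^{\zeta_s}$ is a martingale for $s\le t$. At a ring at time $s$, the count $\zeta$ drops by at most one, so this process is multiplied by at most $\exp(e^{s-t})$. Therefore
$$\mathbb P(\zeta_t=0)\le\exp\Bigl(\sum_{\text{rings }s\le t}e^{s-t}-\tfrac12(n-2)\mathsf m(B)e^{-t}\Bigr). \tag{6}$$
For $t=k+1-j$, the sum over rings is at most $\sum_{i=j}^ke^{j-i}J_{k-i}\le C\Phi e^{\alpha j}$.

Let $0<r\le r_0$ and $r_j=\frac12(1-e^{-\alpha})re^{-2\alpha j}/\Phi$. Then $\sum_j2r_jJ_{k-j}\le r$. By local regularity and packing, $B(X_1,r)$ is covered by at most $C(r/r_j)^\delta$ balls of radius $r_j$ centred in it.

Suppose that, for every $0\le j\le k$, each ball of the $j$th cover contains a free site at time $k+1-j$. Then any jump from $B(X_1,r)$ during $(k-j,k+1-j]$ has length at most $2r_j$. By induction over the jumps, particle 1 stays in $B(X_1,r)$ until time $k+1$.

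Put $A=ne^{-k}\Phi^{-\delta-1}$. By (6) and the identity $1-2\alpha\delta=\alpha$, the supposition fails with probability at most
$$\min\Bigl\{1,\ \sum_{j\ge0}C(\Phi e^{2\alpha j})^{\delta}\exp\bigl(-(cAr^\delta-C)\Phi e^{\alpha j}\bigr)\Bigr\}\le Ce^{-cAr^\delta}.$$
The same bound holds for particle 2.

Take $r=\min\{r_0,\operatorname{dist}(X_1,X_2)/3\}$. The particles cannot meet unless one leaves its ball. Local regularity gives $\mathbb P(X_1\in O',\,r^\delta\le u)\le Cu$ for all $u>0$. Integrating $Ce^{-cAr^\delta}$ over $X_1,X_2\in O'$ therefore gives at most $C/A$. ∎

### 5.2 Random walk estimates

Let $T\ge T_0$ be an integer, where $T_0$ is a large absolute constant. Put
$$\ell=\lfloor eT-\tfrac32\log T\rfloor,\qquad\lambda=\ell/T\in[2,e],\qquad\gamma=\lambda(1-\log\lambda),\qquad S_k=N(k)-\lambda k.$$
Then $\gamma T=\frac32\log T+O(1)$. Together with concavity of the logarithm, this gives
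$$e^{\gamma T}\asymp T^{3/2},\qquad e^{\gamma k}\le C(1+k)^{3/2}\quad(0\le k\le T). \tag{7}$$
Under $\mathbb Q$, let the clocks have rate $\lambda$, so that $S$ is centred. For one clock on $[0,k]$,
$$d\mathbb P/d\mathbb Q=e^{(\lambda-1)k}\lambda^{-N(k)}=e^{-k+\gamma k}\lambda^{-S_k}. \tag{8}$$

We use a classical bound of Kozlov [10]. A fixed nondegenerate centred random walk with finite variance stays at or above $-a$ for $k$ steps with probability at most $C(1+a)(1+k)^{-1/2}$, for all $a,k\ge0$.

Under $\mathbb Q$, this bound holds for $\pm S$ uniformly in $\lambda$. Indeed, write $N(t)=P(\lambda t)$ with $P$ of rate one. If $\pm S_j\ge-a$ for all $j\le k$, then $\pm(P(i)-i)\ge-a-3$ for all integers $i\le\lambda k$.

We also have $\sup_y\mathbb Q(S_k=y)\le C(1+k)^{-1/2}$. For $a,b\ge0$ and either sign, it follows that
$$\mathbb Q(a\pm S_j\ge0\ \forall j\le k,\ a\pm S_k=b)\le C(1+a)(1+b)(1+k)^{-3/2}. \tag{9}$$
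To see this, split the walk into thirds, as in [2]. Apply Kozlov's bound to the first third and to the reversed last third. Given these, the sum of the middle third is prescribed, and the local bound applies.

We need one further estimate:
$$\mathbb Q\bigl(\pm S_j\le a+4\log(1+j)\ \forall j\le k\bigr)\le C(1+a)^2(1+k)^{-1/2}. \tag{10}$$
To prove it, sum over the time $l$ and the value of the maximum of $\pm S$. Use (9) before time $l$ and Kozlov's bound after it. The result is at most
$$C\sum_{l=0}^k\bigl(1+a+4\log(1+l)\bigr)^2(1+l)^{-3/2}(1+k-l)^{-1/2},$$
which gives (10).

### 5.3 Upper tail of the height

We may assume that $n$ is large. Take $T=\lceil\log n\rceil$, so that $\ell=b_n+O(1)$. Put $g(j)=4\log(1+\min(j,T-j))$.

Suppose that $\max_iN_i(T)>\ell+x$. Then there is a least $j\in\{1,\dots,T\}$ such that some particle makes more than $\lambda j+x+g(j)$ jumps during $(T-j,T]$.

The expected number of occupied locations at time $T-j$, including the cemetery, is at most $e^j+1$. From each location, the subsequent jumps form a rate-one Poisson process. Reading these processes backwards from $T$, we get
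$$\mathbb P(\max_iN_i(T)>\ell+x)\le\sum_{j=1}^T2e^j\,\mathbb P(F_j),$$
where
$$F_j=\{S_l\le x+g(l)\ \forall l<j,\ \ S_j>x+g(j)\}.$$

On $F_j$ we have $S_l\le x+4\log(1+l)$ for $l<j$. We also have
$$S_{j-l}-S_j\le g(j-l)-g(j)\le4\log(1+l)\qquad(0\le l\le j).$$
Split into thirds again, now using (10) on the outer thirds. For every $y$, this gives $\mathbb Q(F_j,S_j=y)\le C(1+x)^2(1+j)^{-3/2}$. Summing over $y>x+g(j)$ and using (7) and (8),
$$\mathbb P(\max_iN_i(T)>\ell+x)\le C(1+x)^2\sum_{j=1}^T2^{-x-g(j)}\le C(1+x)^22^{-x}.$$

The height is at most $\max_iN_i(T)$ plus the number of sites alive at time $T$. The latter is binomial with mean at most $1$. Hence $\mathbb P(h(G_n)\ge b_n+x)\le Ce^{-cx}$.

### 5.4 Lower tail of the diameter

Let $T_0\le T\le\log n$ and $K=ne^{-T}$. Define
$$\mathcal G=\{S_k\ge0\ \forall k\le T,\ S_T=0\}.$$
If $S_T=0$, some cyclic shift of the $T$ increments has nonnegative partial sums (the cycle lemma [7]). Hence $\mathbb Q(\mathcal G)\ge\mathbb Q(S_T=0)/T\ge cT^{-3/2}$. By (7) and (8), $\mathbb P(\mathcal G)\ge ce^{-T}$.

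Call particle $i$ *good* if $X_i\in O'$ and $N_i$ satisfies $\mathcal G$. Let $Z$ count the good particles, so that $\mathbb EZ\ge cK$. Let $Y$ count the ordered pairs of distinct good particles that have met by time $T$.

If particles 1 and 2 are good and $\tau>T$, then both independent clocks $N,N'$ satisfy $\mathcal G$. So pairs that have not met contribute at most $(\mathbb EZ)^2$ to $\mathbb EZ^2$, and
$$\operatorname{Var}Z\le\mathbb EZ+\mathbb EY. \tag{11}$$

**Lemma 9.** $\mathbb EY\le CK$.

*Proof.* Let $S'$ be the walk associated with $N'$, and fix $0\le k<T$. Suppose that particles 1 and 2 are good and $\tau\in(k,k+1]$. Since $N_1(T)=N_2(T)$, we have $N(\tau)=N'(\tau)$, and so $|S_k-S_k'|\le J_k\le\Phi_k$. The clocks therefore satisfy
$$\mathcal A=\mathcal G\cap\{S_i'\ge0\ \forall i\le k\}\cap\{|S_k-S'_k|\le\Phi_k\}.$$

Apply Lemma 8. Then change measure for $N$ on $[0,T]$ and for $N'$ on $[0,k+1]$. Using (7), (8) and $S'_{k+1}\ge S'_k-3$, we obtain
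$$n^2\,\mathbb P\bigl(1,2\text{ good},\ \tau\in(k,k+1]\bigr)\le CKT^{3/2}(1+k)^{3/2}\,\mathbb E_{\mathbb Q}\bigl[\Phi_k^{\delta+1}2^{-S_k'};\mathcal A\bigr]. \tag{12}$$

Split the last expectation according to an index $j$ attaining the maximum in $\Phi_k$. Put $L_j=\sum_{i=k-j}^k(3+J_i)$. Then $\Phi_k\le e^{-\alpha j}L_j$, and each walk varies by at most $L_j$ on the window $[k-j,k+1]$.

Condition on the increments of both walks in this window. Sum over the value $y\ge0$ of $S'_k$, and over the at most $2L_j+1$ values of $S_k$ within distance $L_j$ of $y$. These data determine $S'_{k-j}$, $S_{k-j}$ and $S_{k+1}$, which on $\mathcal A$ all lie in $[0,y+2L_j]$.

Three independent pieces remain: $S'$ on $[0,k-j]$, $S$ on $[0,k-j]$, and $S$ on $[k+1,T]$. Each must stay nonnegative and has prescribed endpoints. By (9), their joint probability is at most
$$C(1+y+2L_j)^3(1+k-j)^{-3}(T-k)^{-3/2}.$$

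Sum against $2^{-y}$ and use $1+k\le(1+j)(1+k-j)$. The expectation in (12) is then at most
$$\frac{C}{(1+k)^3(T-k)^{3/2}}\sum_{j=0}^ke^{-\alpha j}(1+j)^3\,\mathbb E_{\mathbb Q}L_j^{\delta+5}\le\frac C{(1+k)^3(T-k)^{3/2}},$$
because $\mathbb E_{\mathbb Q}L_j^{\delta+5}\le C(1+j)^{\delta+5}$. Summing (12) over $k$ gives
$$\mathbb EY\le CKT^{3/2}\sum_{k=0}^{T-1}(1+k)^{-3/2}(T-k)^{-3/2}\le CK.\qquad∎$$

Suppose that $K$ exceeds a large constant. By (11), Lemma 9 and Chebyshev's inequality, $Z(Z-1)\ge cK^2$ with probability at least $1-C/K$. By Markov's inequality, $Y<cK^2$ with probability at least $1-C/K$. When both hold, some two good particles have not met by time $T$, and each has made $\ell$ jumps. Hence
$$\mathbb P(\operatorname{diam}(G_n)<2\ell)\le C/K .$$

Finally, let $x$ exceed a large constant and take $T=\lfloor\log n-x/10\rfloor$. If $T<T_0$, then $2b_n-x<0$ and there is nothing to prove. Otherwise $K\ge e^{x/10}$ and
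$$2\ell\ge2b_n-ex/5-2e-2>2b_n-x.$$
So $\mathbb P(\operatorname{diam}(G_n)\le2b_n-x)\le Ce^{-x/10}$. Smaller $x$ are covered by increasing $C$. This completes the proof of Theorem 3. ∎

**Remark.** The uniform random recursive tree has height $b_n+O(1)$ in probability [1] and maximum degree $(1+o(1))\log_2n$ [6]. The nearest neighbour tree therefore has the same height, up to a bounded error, in every dimension. Its maximum degree constant depends on the dimension, and tends to the non-spatial value as $d\to\infty$.
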